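\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{An exact enumeration of secant planes on a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H51, 14N10, 14N15, 05A15}

\begin{abstract}
A secant divisor of a linear series $l$ on a curve is an effective divisor $D$ of degree $e$ which imposes at most $e-f$ conditions on $l$. The formulas of Cayley, Castelnuovo, Macdonald and Cotterill count secant divisors with multiplicities. We prove that on a general curve the scheme of all pairs $(l,D)$ is reduced, for all values of the parameters, so that every multiplicity equals one. The proof rests on an injection which turns secant divisors on cuspidal rational curves into solutions of a Schubert problem. For a general linear series we also prove an analogue of the Gieseker--Petri smoothness theorem, and we count the secant planes of a general complete series by rectangular Young tableaux.
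\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a smooth complex projective curve $C$ of genus $g\ge2$, let $K$ be its canonical bundle, $C_e$ its $e$th symmetric product, and $G^r_d(C)$ the scheme of linear series $l=(L,V)$ with $\deg L=d$ and $\dim V=r+1$. Fix integers $1\le f<e\le r+f$. A divisor $D\in C_e$ is a \emph{secant divisor} of $l$ if the evaluation map $V\to H^0(L|_D)$ has rank at most $e-f$. When $l$ embeds $C$ in $\PP^r$, this says that $D$ lies on an $e$-secant $(e-f-1)$-plane. The rank condition defines determinantal schemes
\[
V_e^{e-f}(l)\subset C_e\qquad\text{and}\qquad
\Sigma(C)=\{(l,D):D\in V_e^{e-f}(l)\}\subset G^r_d(C)\times C_e .
\]
We write
\[
a=r+1-e+f,\qquad b=g-d+r,\qquad \rho=g-(r+1)b,\qquad \delta=e-af,
\]
and we assume $\rho\ge0$. The two schemes have expected dimensions $\delta$ and $\rho+\delta$.

When the expected dimension is zero, the Porteous formula gives a virtual number of points. For $\delta=0$ this is Macdonald's formula, which contains those of Cayley and Castelnuovo \cite[Chapter VIII]{ACGH}. The case $\rho=1$, $\delta=-1$ was computed by Cotterill \cite{Co}. For $f=1$ he also expanded Macdonald's number as a signed sum over graphs, and this led him to a conjecture on labeled trees with given indegree sequence. It was proved by Du and Yin \cite{DY} and by Shin and Zeng \cite{SZ}, whose concluding problem was solved by Wagner \cite{Wa}.

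Behind this work lies the question of whether the virtual numbers are the actual numbers of secant planes. For this the schemes must have the expected dimension, and their points must have multiplicity one. On a general curve the dimension was determined by Farkas \cite{Fa1,Fa2}. The separate problem of nonemptiness is studied in \cite{CM,Fa1} and in a recent preprint of Cela and Lian \cite{CL}. For the classical Brill--Noether loci, multiplicity one is due to Griffiths and Harris \cite{GH}, and Gieseker \cite{Gi} proved that $G^r_d(C)$ is smooth. For secant planes we know of no earlier result on multiplicities that is valid for arbitrary parameters. Our main theorem settles this question.

\begin{thm}\label{thm:main}
Let $C$ be a general curve of genus $g$. If $\Sigma(C)$ is not empty, then it is a reduced scheme of pure dimension $\rho+\delta$, and at a general point of each component the divisor $D$ consists of $e$ distinct points. In particular, if $\rho+\delta=0$, then the number of pairs $(l,D)$ in $\Sigma(C)$ equals the virtual number.
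\end{thm}

The new assertion is reducedness. The statements on the dimension and on $D$ follow from \cite{Fa1,Fa2}, and we recover them by a different method. As in \cite{EH1}, we specialize $C$ to a rational curve with $g$ cusps. We then attach to a secant pair a space of polynomials whose Wronskian does not involve the cusps. This reduces the problem to transversality in Schubert calculus.

For a general series we can say more. Exactly one component of the space of pairs $(C,l)$ dominates $\mathcal M_g$ \cite{FL,Gi,EH4}, and a \emph{general pair} is a general point of that component. If $\rho=0$, every series on a general curve gives a general pair. Our second result is a Gieseker--Petri theorem for secant planes.

\begin{thm}\label{thm:smooth}
If $(C,l)$ is a general pair, then $V_e^{e-f}(l)$ is empty or of pure dimension $\delta$, and it is smooth outside $V_e^{e-f-1}(l)$.
\end{thm}

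Since Macdonald's alternating sum is now a cardinality, it is natural to ask for a set which it counts. Suppose that $b\ge0$. Cut the first $(r+1)b$ elements of $[g]=\{1,\dots,g\}$ into $b$ intervals of length $r+1$, called \emph{blocks}. Let $T$ be a filling of a rectangle by distinct elements of $[g]$, increasing along rows and columns. For a block $I$, rectify by jeu de taquin the skew tableau formed by the entries of $T$ in $I$. Then write the unused elements of $I$ above it, in increasing order, as a new first row. We call $T$ \emph{admissible} if the result is a standard Young tableau on $I$ for every block $I$.

\begin{thm}\label{thm:count}
Let $\delta=0$ and $b\ge0$. For a general pair $(C,l)$, the number of secant divisors of $l$ equals the number of admissible tableaux with $f$ rows and $a$ columns.
\end{thm}

For $f=1$, the case which gave rise to the tree problem, these are the $e$-subsets of $[g]$ containing at most half of each initial segment of each block. Other combinatorial formulas in particular cases, including $f=1$, are due to Cotterill, He and Zhang \cite{CHZ}.

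Sections \ref{sec:main}, \ref{sec:smooth} and \ref{sec:count} contain the proofs of the three theorems, in that order. In the last section we state a stronger smoothness property which we have not been able to prove.

Some conventions will be used throughout. A set of negative dimension is empty. The Wronskian $\Wr(A)$ of a space $A$ of functions is that of a basis, taken up to a scalar. If the orders of vanishing of $A$ at $p$ are $\alpha_1<\dots<\alpha_n$, then
\begin{equation}\label{eq:ord}
\ord_p\Wr(A)=\alpha_1+\dots+\alpha_n-\tbinom n2 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{A symmetric form of the problem}
We replace $l$ by the two series $l(-D)$ and $|K\otimes L^{-1}|$. In Proposition~\ref{prop:Z} and its proof, $a$, $b$ and $e$ are arbitrary positive integers and $d_1+d_2+e=2g-2$. Let
\[
Z(C)=\{(l_1,l_2,D)\in G^{a-1}_{d_1}(C)\times G^{b-1}_{d_2}(C)\times C_e:\ L_1\otimes L_2(D)\cong K\},
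\]
with its scheme structure as a fibre of a map to the Picard variety. The Brill--Noether numbers of $l_1=(L_1,V_1)$ and $l_2=(L_2,V_2)$ are
\[
\rho_1=a(d_1-a+1)-(a-1)g,\qquad \rho_2=b(d_2-b+1)-(b-1)g .
\]
Put $N=\rho_1+\rho_2+e$ and $\sigma=N+ab-g$. A point of $Z(C)$ is \emph{good} if $D$ is reduced and the Zariski tangent space has dimension at most $\sigma$. Otherwise it is \emph{bad}. The bad points form a closed set.

\begin{prop}\label{prop:Z}
If $C$ is general, then the set of bad points of $Z(C)$ has dimension less than $\sigma$. In particular $\dim Z(C)\le\sigma$.
\end{prop}

\begin{proof}[Proof that Proposition~\ref{prop:Z} implies Theorem~\ref{thm:main}]
Take $d_1=d-e$ and $d_2=2g-2-d$, and put $h=e-f$. Then $\rho_1=g-a(b+f)$ and $\rho+\delta=\rho_1+e-hb$.

For $j\ge\max(b,0)$ let $\Sigma_j\subset\Sigma(C)$ be the locus where $h^1(L)=j$. At such a point, $l(-D)$ contains a series $l_1\in G^{a-1}_{d_1}(C)$. The pairs $(l_1,D)$ which occur depend on at most
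\[
\rho_1+e+aj-j(r+1+j-b)
\]
parameters. For $j=0$ this is the Brill--Noether theorem, and for $j\geq1$ it is Proposition~\ref{prop:Z} with $j$ in place of $b$. Given $(l_1,D)$, the space $V$ varies in a Grassmannian of dimension $h(j-b)$. As $r+1=a+h$, we get
\begin{equation}\label{eq:strata}
\dim\Sigma_j\le\rho+\delta-j(j-b).
\end{equation}
Thus $\Sigma(C)$ is a determinantal subscheme of the expected codimension in a smooth variety, so it is Cohen--Macaulay of pure dimension $\rho+\delta$. It remains to show that at a general point of each component it is smooth and $D$ is reduced.

The bound \eqref{eq:strata} holds for $h=0$ as well. Applying it to $f$ and to $f+1$, we see that the open set
\[
\Sigma^\circ=\{(l,D):\ \dim V(-D)=a,\ h^1(L)=\max(b,0)\}
\]
is dense. If $b\le0$, then $\Sigma^\circ$ is open in a Grassmann bundle over an open subset of $G^{a-1}_{d_1}(C)\times C_e$, and Gieseker's theorem finishes the proof. If $b\ge1$, then $\sigma=\rho+\delta$, and
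\[
(l,D)\mapsto(l(-D),|K\otimes L^{-1}|,D)
\]
is a morphism $\Sigma^\circ\to Z(C)$. It is injective on points and on tangent vectors, because $V=H^0(L)$. By Proposition~\ref{prop:Z} it sends a general point of each component to a good point.
\end{proof}

\subsection{Construction of the mapping $\Phi$}
Let $z=(z_1,\dots,z_g)$ be distinct complex numbers and $\pi=\prod_k(x-z_k)$. Let $C_z$ be the curve obtained from $\PP^1$ by making an ordinary cusp at each $z_k$. Its dualizing sheaf consists of the forms with poles of order at most two at the $z_k$ and no residues.

A \emph{quadruple} $(z,V_1,V_2,\Delta)$ consists of such a $z$, subspaces $V_1\subset\C[x]_{\le d_1}$ and $V_2\subset\C[x]_{\le d_2}$ of dimensions $a$ and $b$, and a nonzero polynomial $\Delta\in\C[x]_{\le e}$ up to a scalar. These are subject to two conditions:
\begin{itemize}
\item[(Q1)] for each $k$, the map $s\mapsto(s(z_k),s'(z_k))$ has rank at most one on $V_1$ and on $V_2$;
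\item[(Q2)] the form $\Delta st\,dx/\pi^2$ has no residues for $s\in V_1$ and $t\in V_2$.
\end{itemize}
The quadruple is \emph{regular} if no $z_k$ is a root of $\Delta$ or a base point of $V_1$ or $V_2$.

Define $Z(C_z)$ as above, using line bundles on $C_z$ and divisors in its smooth locus. A line bundle of degree $d_i$ on $C_z$ is the subsheaf of $\cO_{\PP^1}(d_i)$ given by conditions $s'(z_k)=c_ks(z_k)$. In a regular quadruple $V_i$ determines these constants, hence a line bundle $L_i$. Condition (Q2) then says that $L_1\otimes L_2(D)$ is the dualizing sheaf, where $D$ is the divisor of $\Delta\in H^0(\cO(e))$. So the regular quadruples are the points of an open subscheme $\mathcal Z$ of the total space of the family $Z(C_z)$.

We define the image of an arbitrary quadruple in three steps.

\step{Step 1: Remove the cusps from the Wronskians}
By (Q1) and \eqref{eq:ord}, the Wronskian of any $n\ge1$ elements of $V_i$ is divisible by $\pi^{n-1}$. Write
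\[
\Wr(V_1)=\pi^{a-1}R_1,\qquad \Wr(V_2)=\pi^{b-1}R_2,\qquad \deg R_i\le\rho_i .
\]
The spaces of rational functions $A=(\Delta/\pi)V_1$ and $B=(1/\pi)V_2$ satisfy
\begin{equation}\label{eq:AB}
\Wr(A)=\Delta^aR_1/\pi,\qquad \Wr(B)=R_2/\pi .
\end{equation}

\step{Step 2: Dualize $B$}
Choose a basis $t_1,\dots,t_b$ of $B$. Define rational functions $y_1,\dots,y_b$ by requiring that $\sum_jy_jt_j^{(n)}$ be $0$ for $0\le n<b-1$ and $1$ for $n=b-1$. Differentiating these equations gives
\begin{equation}\label{eq:dual}
\sum_j y_j^{(i)}t_j^{(n)}=
\begin{cases}0&\text{if } i+n<b-1,\\ (-1)^i&\text{if } i+n=b-1.\end{cases}
\end{equation}
Hence the span $Y$ of the $y_j$ has dimension $b$, and $\Wr(Y)=1/\Wr(B)$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
y_j=\pm\frac{\Wr(t_1,\dots,\widehat{t_j},\dots,t_b)}{\Wr(t_1,\dots,t_b)},\qquad
t_j=\pm\frac{\Wr(y_1,\dots,\widehat{y_j},\dots,y_b)}{\Wr(y_1,\dots,y_b)} .
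\end{equation}

\step{Step 3: Integrate $A$}
For $s\in A$, the functions $t_js$ have rational primitives by (Q2). Put
\begin{equation}\label{eq:w}
w_s=\sum_{j=1}^b y_j\int t_js\,dx .
\end{equation}
Let $W$ be the span of $Y$ and all the $w_s$. It does not depend on the constants of integration. We set
\[
\Phi(z,V_1,V_2,\Delta)=(\Delta,R_1,R_2,P,Q),\qquad\text{where}\quad P=R_2W,\quad Q=R_2Y .
\]

\begin{lem}\label{lem:phi}
Let $m=(b-1)(d_2-b+2)-(b-2)g$. Then $P$ is a subspace of $\C[x]_{\le m}$ of dimension $a+b$, and
\begin{equation}\label{eq:key}
\Wr(P)=\Delta^a\,R_1\,R_2^{\,a+b-1}.
\end{equation}
The mapping $\Phi$ is injective, up to the order of the points $z_k$.
\end{lem}

\begin{proof}
Consider the monic differential operator with kernel $Y$,
\[
\mathcal Dw=\Wr(y_1,\dots,y_b,w)/\Wr(y_1,\dots,y_b).
\]
By \eqref{eq:dual} we have $\mathcal Dw_s=(-1)^{b-1}s$. Hence $\mathcal DW=A$ and $\dim W=a+b$. The classical identity $\Wr(W)=\Wr(Y)\Wr(\mathcal DW)$ and \eqref{eq:AB} give $\Wr(W)=\Delta^aR_1/R_2$, which is \eqref{eq:key}.

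By \eqref{eq:cramer}, $R_2y_j$ is $\pi^{2-b}$ times the Wronskian of $b-1$ elements of $V_2$. It is therefore a polynomial of degree at most $m$. The primitive $\int t_js\,dx$ is bounded at infinity. Its only possible poles are simple poles at the $z_k$, with residues $-(\pi t_j)(z_k)(\pi s)(z_k)/\pi'(z_k)^2$. These poles cancel in $R_2w_s$, because
\[
\sum_j(R_2y_j)(\pi t_j)=\pi R_2\sum_jy_jt_j
\]
vanishes at $z_k$, the last sum being $0$ or $1$. Thus $P\subset\C[x]_{\le m}$.

Finally, the image determines $Y$ and $W$. We recover $\pi=R_2\Wr(Y)$ and $A=\mathcal DW$, and we recover $B$ from \eqref{eq:cramer}. Together with $\Delta$, these give $V_1$ and $V_2$.
\end{proof}

A direct computation shows that
\begin{equation}\label{eq:deg}
ae+\rho_1+(a+b-1)\rho_2=(a+b)(m+1-a-b)=\dim\Gr(a+b,\C[x]_{\le m}).
\end{equation}

\begin{ex}
Let $a=b=1$, $V_1=\langle s\rangle$ and $V_2=\langle t\rangle$. Write $\int\Delta st\,dx/\pi^2=F/\pi$. Then $P=\langle\pi,F\rangle$ and $Q=\langle\pi\rangle$, and \eqref{eq:key} reads $\pi F'-\pi'F=\Delta st$. The ramification points of the pencil $P$ form the canonical divisor, and the cusps form one member of the pencil.
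\end{ex}

\begin{rmk}
Formula \eqref{eq:w} is variation of parameters. Its use here was suggested by the correspondence of Mukhin and Varchenko \cite{MV} between flags of polynomials and solutions of the Bethe ansatz equations. The cusps play the role of one group of Bethe roots.
\end{rmk}

\subsection{Key properties of $\Phi$}
We need two facts about Wronskians.
\begin{itemize}
\item[(W1)] For a line bundle on a smooth curve, only finitely many spaces of sections of a given dimension have a given Wronskian. Indeed, the Wronskian is a linear projection of the Grassmannian without base points.
\item[(W2)] Let $p_1,\dots,p_N$ be general points of $\C$. In a Grassmannian of subspaces of $\C[x]_{\le m}$, take for each $i$ a Schubert cell defined by prescribing the orders of vanishing at $p_i$. If the codimensions add up to the dimension of the Grassmannian, then the cells meet transversally.
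\end{itemize}
Mukhin, Tarasov and Varchenko \cite{MTV} proved the conclusion of (W2) for all distinct real points $p_i$. It follows for general points, since the set where it fails is constructible.

\begin{lem}\label{lem:generic}
The quadruples form a variety of dimension at most $g+\sigma$. Outside a subset of dimension less than $g+\sigma$, they have the following properties.
\begin{itemize}
\item[(a)] The polynomial $S=\Delta R_1R_2$ has $N$ distinct roots, for which {\rm(W2)} holds.
\item[(b)] No $z_k$ is a root of $S$, and the quadruple is regular.
\end{itemize}
\end{lem}

\begin{proof}
The triple $(\Delta,R_1,R_2)$ lies in $\PP^e\times\PP^{\rho_1}\times\PP^{\rho_2}$, which has dimension $N$. By \eqref{eq:key} and (W1) it leaves finitely many choices for $P$, and then $Q$ lies in $\Gr(b,P)$. Lemma~\ref{lem:phi} gives the bound $N+ab=g+\sigma$. It also shows that, outside a subset of smaller dimension, (a) holds and $Q$ attains the $b$ lowest orders of vanishing of $P$ at each root of $S$.

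Assume this. Let $p$ be a root of $S$, and let $\gamma_1<\dots<\gamma_{a+b}$ be the orders of $W$ at $p$. By \eqref{eq:ord} and \eqref{eq:cramer}, the elements of $B$ have order at least $b-1-\gamma_b$ at $p$. Those of $A=\mathcal DW$ have order at least $\gamma_{b+1}-b$. So no product of an element of $A$ and an element of $B$ has a pole at $p$.

Now let $n_i$ be the least order of $V_i$ at $z_k$. If $n_1\ge1$, then $\ord_{z_k}R_1\ge an_1-(a-1)\ge n_1$. Thus $n_1\le\ord_{z_k}R_1$ in all cases, and likewise $n_2\le\ord_{z_k}R_2$. Hence some product $\Delta st/\pi^2$ has order at most $\ord_{z_k}S-2<0$ at $z_k$. Therefore $z_k$ is not a root of $S$, and then $n_1=n_2=0$.
\end{proof}

\begin{lem}\label{lem:tangent}
At a quadruple satisfying {\rm(a)} and {\rm(b)}, the tangent space of $\mathcal Z$ has dimension at most $g+\sigma$.
\end{lem}

\begin{proof}
A tangent vector gives a quadruple over $\C[\varepsilon]$, where $\varepsilon^2=0$, in which (Q1) takes the form $s'(z_k)=c_ks(z_k)$. This quadruple determines the vector, because $V_i$ generates $L_i$ at the cusps.

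The construction of $\Phi$ and the proof of Lemma~\ref{lem:phi} remain valid over $\C[\varepsilon]$. To see the divisibility in Step~1, divide the sections by the unit $1+c_k(x-z_k)$. They become series in $x-z_k$ without linear term, and we expand the Wronskian by multilinearity. Since $\Phi$ can be inverted over $\C[\varepsilon]$, its differential is injective.

Impose the $N$ linear conditions that $\Delta$, $R_1$ and $R_2$ do not move. We shall show that $P$ does not move either. The vector is then determined by the motion of $Q$ in $\Gr(b,P)$, which gives the bound $N+ab$.

Let $p$ be a root of $S$. Say that a function over $\C[\varepsilon]$ has \emph{exact order} $n$ if it is $(x-p)^n$ times a unit of $\C[\varepsilon][[x-p]]$. We claim that the deformed space $V_1$ has a basis of distinct exact orders. If $R_1(p)\ne0$, elimination gives the orders $0,\dots,a-1$. If $p$ is a root of $R_1$, it is simple, so the orders at $\varepsilon=0$ are $0,\dots,a-2,a$. Elimination gives elements of exact orders $0,\dots,a-2$ and a last element
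\[
c\,\varepsilon(x-p)^{a-1}+(x-p)^a\cdot\text{unit}.
\]
The Wronskian at $p$ is a nonzero multiple of $c\varepsilon$. As $R_1$ does not move, $c=0$, which proves the claim. The same argument applies to $V_2$.

Now $\Delta$ does not move, and $\pi$ is a unit at $p$ by (b). So the deformed spaces $A$ and $B$ have bases $s_i$ and $t_j$ of exact orders $\alpha_i\ge0$ and $\beta_j\ge0$, with the $\alpha_i$ distinct and the $\beta_j$ distinct. By \eqref{eq:cramer}, $y_j$ has exact order $b-1-\beta_j$. If we use primitives vanishing at $p$ in \eqref{eq:w}, then $w_{s_i}$ is divisible by $(x-p)^{b+\alpha_i}$. The $a+b$ numbers $b-1-\beta_j$ and $b+\alpha_i$ are distinct. Their sum minus $\binom{a+b}2$ is
\[
\ord_p\Wr(A)-\ord_p\Wr(B)=\ord_p\Wr(W).
\]
By \eqref{eq:ord} they are the orders of $W$ at $\varepsilon=0$. Hence the deformation of $P$ is tangent to the Schubert cell at $p$ which contains $P$.

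This holds at each of the $N$ roots of $S$. By \eqref{eq:key} and \eqref{eq:deg}, the codimensions of these cells add up to the dimension of the Grassmannian. By (W2) the deformation of $P$ is trivial.
\end{proof}

Call a quadruple \emph{good} if it is regular and is a good point of $Z(C_z)$, and \emph{bad} otherwise.

\begin{lem}\label{lem:fibre}
For general $z$, the bad quadruples lying over $z$ form a set of dimension less than $\sigma$.
\end{lem}

\begin{proof}
Remove from the variety of quadruples the closure of the exceptional set of Lemma~\ref{lem:generic}, and all components of dimension less than $g+\sigma$. The removed set meets a general fibre in dimension less than $\sigma$. By Lemma~\ref{lem:tangent}, what remains is a smooth open subscheme of $\mathcal Z$ of pure dimension $g+\sigma$, on which $D$ is reduced. By generic smoothness, its fibre over a general $z$ is empty or smooth of dimension $\sigma$.
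\end{proof}

\subsection{Passage to smooth curves}
Suppose that Proposition~\ref{prop:Z} is false. By constructibility, the bad locus of $Z(C)$ is then nonempty and of dimension at least $\sigma$ for all $C$ in a dense open subset of $\mathcal M_g$. Choose a general $z$, and a smoothing $\mathcal C$ of $C_z$ over $\C[[\tau]]$ whose generic fibre $C$ lies in this subset.

\step{Step 1: A point of $Z(C)$ specializes to a quadruple}
After a finite base change, the point $(l_1,l_2,D)$ is defined over $\C((\tau))$. Since the compactified Jacobian is proper \cite{AK}, $L_i$ extends to a flat sheaf $\mathcal L_i$ on $\mathcal C$ whose special fibre is torsion free of rank one. At a cusp such a sheaf is either invertible or a module over the normalization. It is therefore the subsheaf of $\cO_{\PP^1}(d_i)$ given by one condition at each $z_k$, namely $s'(z_k)=c_ks(z_k)$ in the first case and $s(z_k)=0$ in the second. So the limits of $V_1$ and $V_2$ satisfy (Q1).

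Multiply the map $L_1\otimes L_2\to K$ defined by $D$ by a power of $\tau$, so that it is regular and nonzero at the generic point of $C_z$. It extends across the cusps to a map $\mathcal L_1\otimes\mathcal L_2\to\omega$, because the relative dualizing sheaf $\omega$ is invertible and $\mathcal C$ is a Cohen--Macaulay surface. On $C_z$ it has the form $(s,t)\mapsto\Delta st\,dx/\pi^2$, where $\Delta$ is a rational section of $\cO(e)$, regular away from the $z_k$.

If both sheaves are invertible at $z_k$, then $\Delta$ is regular there, since the poles of these forms are at most double. Otherwise the image near $z_k$ is a module over the normalization which consists of forms without residue, so these forms have no pole. As $st$ can be chosen of order at most two, $\Delta$ is again regular. We have obtained a quadruple.

\step{Step 2: Bad points specialize to bad quadruples}
If the quadruple is regular, then both $\mathcal L_i$ are invertible and the closure of $D$ avoids the cusps. Our point thus extends to a section of the relative scheme $Z$ over $\C[[\tau]]$. The tangent spaces of the fibres can only grow under specialization, and a nonreduced divisor stays nonreduced. So if the quadruple is good, the point is good.

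\step{Step 3: No dimension is lost}
Attach to $(l_1,l_2,D)$ the sum of $D$ and the ramification divisors of $l_1$ and $l_2$. A ramification divisor determines a positive power of the line bundle, so by (W1) this map has finite fibres. Take the closure of the image of the bad locus in the relative symmetric product of $\mathcal C$. By properness, its special fibre is nonempty and has dimension at least $\sigma$.

Each closed point of that fibre is the limit of the cycle of a bad point defined over a finite extension of $\C((\tau))$. Away from the cusps, this limit is the divisor of $\Delta R_1R_2\in H^0(\cO(N))$ for the corresponding quadruple. Hence each quadruple accounts for only finitely many limits. The bad quadruples over $z$ therefore form a nonempty set of dimension at least $\sigma$, contrary to Lemma~\ref{lem:fibre}. This proves Proposition~\ref{prop:Z} and Theorem~\ref{thm:main}. \qed

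\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

We return to the notation of the introduction, and write $\mu$ for multiplication of sections. The theorem will follow from an estimate which holds for all divisors at once.

\begin{prop}\label{prop:petri}
Let $b\ge0$ and let $(C,l)$ be a general pair, so that $l=|L|$. For any $D\in C_e$, put $M=L(-D)$ and
\[
\Omega=\{\xi\in H^0(M)\otimes H^0(K\otimes M^{-1}):\ \mu(\xi)\text{ vanishes on }D\}.
\]
Then $\dim\Omega\le b\,h^0(M)$.
\end{prop}

Let $(X,p,q)$ be a twice-marked smooth curve and $M$ a line bundle on $X$. Consider the tensors $s\otimes u$, where $s$ and $u$ are rational sections of $M$ and $K_X\otimes M^{-1}$, regular outside $p$ and $q$, whose product is holomorphic. Their linear combinations are called \emph{coupled}. We use the following theorem of Pflueger \cite[Theorem~1.4]{Pf}.
\begin{itemize}
\item[(P)] If $(X,p,q)$ is very general, then $\mu$ is injective on coupled tensors for every $M$.
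\end{itemize}
The valuations of tensors in Step~2 below come from \cite{EH2} and \cite[Section~2]{Pf}.

\subsection{Proof of Proposition \ref{prop:petri}}\mbox{}

\step{Step 1: Degenerate to a chain of canonical curves}
Form a chain of very general twice-marked curves $(X_i,p_i,q_i)$ by gluing $q_i$ to $p_{i+1}$. Take $b$ of them of genus $r+1$ and $\rho$ of them of genus one, so that the total genus is $g$. On a curve of the first kind take the canonical series and put $k_i=r$. On a curve of the second kind take a very general complete series of degree $r+1$ and put $k_i=1$. Then $d=r+\sum_ik_i$. Adding the base divisors
\[
\Big(\sum_{j<i}k_j\Big)p_i+\Big(\sum_{j>i}k_j\Big)q_i
\]
gives a refined limit linear series of degree $d$ and dimension $r$.

Nearby limit series on this chain have the same vanishing at the nodes. Only the $\rho$ line bundles on the elliptic curves can vary, so the local dimension is $\rho$. By the smoothing theorem \cite[Theorems 3.3 and 3.4]{EH3}, our series is a limit of general pairs.

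If the proposition were false, we could approach it by a one-parameter family whose generic fibre violates the inequality for some $D$. After a base change and a resolution, we obtain a regular surface over $\C[[\tau]]$ with $L$ and $D$ defined on the generic fibre. The special fibre is our chain with some rational curves inserted, and we renumber its components $X_1,\dots,X_n$. Extend $L$ to a line bundle $\mathcal L$. Extend $M$ to $\mathcal M=\mathcal L(-\overline D)$ and $K\otimes M^{-1}$ to $\omega\otimes\mathcal M^{-1}$. Let $D_i$ be the part of $\overline D|_{X_i}$ outside $p_i$ and $q_i$.

\step{Step 2: Leading terms are coupled}
Let $v_i$ be the order of vanishing along $X_i$. The sections with $v_i\ge0$ form lattices in $H^0(M)$ and in $H^0(K\otimes M^{-1})$. The tensor product of these lattices extends $v_i$ to tensors. A tensor $\xi$ with $v_i(\xi)\ge0$ has a restriction
\[
\xi_i\in\overline V_i\otimes\overline U_i,
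\]
which is zero exactly when $v_i(\xi)\ge1$. Here $\overline V_i$ and $\overline U_i$ are the reductions of the lattices. They are spaces of rational sections on $X_i$, regular outside the nodes, and $\dim\overline V_i=h^0(M)$.

Let $\Omega_i$ be the set of $\xi\in\Omega$ with $v_j(\xi)\ge1$ for $j<i$ and $v_j(\xi)\ge0$ for $j\ge i$. Then $\Omega_1$ is a lattice in $\Omega$ and $\Omega_{n+1}=\tau\Omega_1$. Hence
\begin{equation}\label{eq:sum}
\dim\Omega=\sum_{i=1}^n\dim_\C\Omega_i/\Omega_{i+1},
\end{equation}
and $\xi\mapsto\xi_i$ is injective on $\Omega_i/\Omega_{i+1}$.

We claim that $\xi_i$ is coupled for $\xi\in\Omega_i$. For $j=i\pm1$, choose bases which diagonalize the lattices of $v_i$ and $v_j$ simultaneously. Then $\xi$ is a sum of terms $s\otimes u$ with $v_i(s),v_i(u)\ge0$ and $v_j(s)+v_j(u)\ge v_j(\xi)$. The restriction of $s$ to $X_i$ has order at least $v_j(s)$ at the node $X_i\cap X_j$, and similarly for $u$. Now $\omega|_{X_i}$ is $K_{X_i}$ twisted by the nodes. Measured with respect to $K_{X_i}$, the tensor $\xi_i$ therefore has total order at least $0$ at $p_i$ and at least $-1$ at $q_i$. This also holds at the ends $p_1$ and $q_n$, where $\xi_i$ is regular.

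Expand $\xi_i$ in bases of $\overline V_i$ and $\overline U_i$ adapted to the orders at both $p_i$ and $q_i$. For each term $s\otimes u$ which occurs, the form $su$ has at most one simple pole. By the residue theorem it is holomorphic, which proves the claim. Note also that $\mu(\xi_i)$ vanishes on $D_i$, because $\mu(\xi)$ vanishes on $D$.

\step{Step 3: Count the leading terms}
Suppose that $\xi\in\Omega_i$ and $\xi_i\ne0$. Then $X_i$ is not rational, since it carries a nonzero holomorphic form.

Suppose that $X_i$ is elliptic. For a term $s\otimes u$ as above, $su$ has no zeros. So $\mathcal M|_{X_i}$ is represented by a divisor supported on $p_i$ and $q_i$. By (P) we have $\mu(\xi_i)\ne0$, so $D_i=0$. Then $\mathcal L|_{X_i}$ is also represented by such a divisor, contrary to its choice.

Thus $X_i$ is one of the $b$ canonical curves. Outside $p_i$ and $q_i$ we have $\mathcal L|_{X_i}\cong K_{X_i}$. So $K_{X_i}\otimes\mathcal M^{-1}$ has a rational section $u_0$ whose divisor outside these points is $D_i$. The tensor $(\mu(\xi_i)/u_0)\otimes u_0$ is coupled and has the same product as $\xi_i$. By (P) it equals $\xi_i$. Hence $\xi_i\in\overline V_i\otimes u_0$, and the $i$th term of \eqref{eq:sum} is at most $h^0(M)$. Summing over the $b$ canonical curves gives the inequality, a contradiction. \qed

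\subsection{Smoothness of the secant schemes}
Let $D$ be a divisor at which the evaluation map has rank exactly $e-f$. Here we also allow $f=e$.

First let $b\ge0$. The kernel of the evaluation map is $H^0(M)$, and the dual of its cokernel is $H^0(K\otimes M^{-1})/H^0(K\otimes L^{-1})$. The derivative of $s\in H^0(M)$ along $\phi\in T_DC_e=H^0(\cO_D(D))$ pairs with $u\in H^0(K\otimes M^{-1})$ to give the sum of the residues of $\phi su$. So the differentials of the $af$ local equations of $V_e^{e-f}(l)$ are given by the multiplication map
\begin{equation}\label{eq:conormal}
H^0(M)\otimes\frac{H^0(K\otimes M^{-1})}{H^0(K\otimes L^{-1})}\longrightarrow H^0(K|_D)=T_D^*C_e .
\end{equation}
The space $\Omega$ contains $H^0(M)\otimes H^0(K\otimes L^{-1})$, which has dimension $b\,h^0(M)$. By Proposition~\ref{prop:petri} the two are equal, so \eqref{eq:conormal} is injective. Hence $V_e^{e-f}(l)$ is smooth of dimension $\delta$ at $D$.

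Now let $b<0$. Then $L$ is a general nonspecial bundle and $V$ is a general subspace of $H^0(L)$. By the case already treated, \eqref{eq:conormal} is injective for $|L|$ and every $D$. Therefore
\[
J=\{(D,V_1)\in C_e\times\Gr(a,H^0(L)):\ V_1\subset H^0(L(-D))\}
\]
is smooth of codimension $ae$. By Kleiman's transversality theorem, the preimage of $\Gr(a,V)$ in $J$ is empty or smooth of dimension $\delta$. It is isomorphic to $V_e^{e-f}(l)$ over the complement of $V_e^{e-f-1}(l)$.

In both cases, the same argument for larger $f$ shows that $V_e^{e-f-1}(l)$ has dimension less than $\delta$. Every component of $V_e^{e-f}(l)$ has dimension at least $\delta$, so the theorem follows. \qed

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

By Theorem~\ref{thm:smooth} the scheme $V_e^{e-f}(l)$ is finite and reduced, so we have to compute its degree. We first put Macdonald's formula in a convenient form.

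Let $E$ be the bundle on $C_e$ with fibre $H^0(L|_D)$. Let $\eta$ be the class of $p+C_{e-1}$ and $\theta$ the pullback of the theta class. By \cite[Chapter VIII]{ACGH},
\[
\ch E=(d-g+1)+(e-d+g-1+\theta)\exp(-\eta),\qquad
\int_{C_e}\eta^{e-k}\,\frac{\theta^k}{k!}=\binom gk .
\]
Twist the evaluation map by a line bundle of class $\eta$. The difference of its target and source then has total Chern class $(1+\eta)^{-b}\exp\theta$. By the Porteous formula, the class of $V_e^{e-f}(l)$ is the Schur function $s_{(a^f)}$, specialized so that the complete symmetric functions have generating series $(1-\eta t)^b\exp(\theta t)$. By the Cauchy identity, its degree is the coefficient of $s_{(a^f)}(t_1,\dots,t_f)$ in
\[
(1+t_1+\dots+t_f)^g\prod_{i=1}^f(1-t_i)^b .
\]
Since $g=(r+1)b+\rho$, this product equals
\begin{equation}\label{eq:product}
\varphi^b\,(1+s_1)^\rho,\qquad\text{where}\quad \varphi=(1+s_1)^{r+1}\prod_{i=1}^f(1-t_i).
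\end{equation}
Only partitions contained in the rectangle $(a^f)$ can contribute.

\begin{lem}\label{lem:coef}
For $\nu\subset(a^f)$, the coefficient of $s_\nu$ in $\varphi$ is the number of standard Young tableaux of shape $(r+1-|\nu|,\nu_1,\dots,\nu_f)$ if this sequence is a partition. Otherwise it is zero.
\end{lem}

\begin{proof}
The number in question is the coefficient of $t_0^{\,r+1-|\nu|+f}\prod_{i\ge1}t_i^{\nu_i+f-i}$ in the alternating polynomial
\[
(t_0+\dots+t_f)^{r+1}\prod_{0\le i<j\le f}(t_i-t_j).
\]
If $|\nu|\le e-f$, then $r+1-|\nu|\ge a\ge\nu_1$, and the statement is the formula of Frobenius.

Otherwise $|\nu|=e-f+i$ with $1\le i\le f$. As $e=af$, the diagram of $\nu$ misses only $f-i$ cells of the rectangle, so $\nu_i=a$. The first entry of the sequence is $a-i$, so it is not a partition. Both $t_0$ and $t_i$ have exponent $a+f-i$, so the coefficient vanishes.
\end{proof}

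The Littlewood--Richardson coefficient $c^\lambda_{\kappa\nu}$ counts the standard tableaux of shape $\lambda/\kappa$ which rectify to a given tableau of shape $\nu$ \cite[Section 5.1]{Fu}. Let $\lambda\subset(a^f)$. By Lemma~\ref{lem:coef}, the coefficient of $s_\lambda$ in $\varphi s_\kappa$ counts the increasing fillings of $\lambda/\kappa$ by distinct elements of one block which satisfy the condition for that block. Each factor $1+s_1$ either skips one of the last $\rho$ elements of $[g]$ or puts it in a new cell. Multiplying out \eqref{eq:product} from left to right, we obtain each admissible tableau exactly once. \qed

\begin{ex}
For quadrisecant lines to a space curve we have $r=3$, $e=4$ and $a=f=2$. Inside the $2\times2$ square, $\varphi=1+3s_1+2s_2+3s_{11}$. The coefficient of $s_{22}$ is $2^2+3^2=13$ in $\varphi^2$, and $3\cdot13+3\cdot9\cdot5=174$ in $\varphi^3$. These are the values of Cayley's formula
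\[
\frac{(d-2)(d-3)^2(d-4)}{12}-\frac{g(d^2-7d+13-g)}2
\]
at $(d,g)=(9,8)$ and $(12,12)$. Thus every embedding of degree $12$ in $\PP^3$ of a general curve of genus $12$ has exactly $174$ quadrisecant lines.
\end{ex}

\section{An open problem}

Let $C$ be general and $b\ge1$. For a line bundle $M$, let $I(M)\subset H^0(K)$ be the image of $H^0(M)\otimes H^0(K\otimes M^{-1})$. At a point $(l,D)$ of the open set $\Sigma^\circ$ of Section~\ref{sec:main}, the conormal space in $H^0(K)\oplus H^0(K|_D)$ is spanned by the vectors $(\alpha,0)$ with $\alpha\in I(L)$ and $(\beta,-\beta|_D)$ with $\beta\in I(L(-D))$. By Gieseker's theorem, $\Sigma^\circ$ is therefore smooth at this point if and only if
\begin{equation}\label{eq:open}
I(L)\cap I(L(-D))\cap H^0(K(-D))=H^0(L(-D))\cdot H^0(K\otimes L^{-1}).
\end{equation}
Theorem~\ref{thm:main} gives \eqref{eq:open} on a dense subset of $\Sigma^\circ$, and hence everywhere if $\rho+\delta=0$. Proposition~\ref{prop:petri} gives it for all $D$ when $l$ is general, and hence everywhere if $\rho=0$.

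\step{Open problem}
Does \eqref{eq:open} hold for every line bundle $L$ and every effective divisor $D$ on a general curve?

\end{document}
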